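# Parametric reduction of massless propagator diagrams at any loop order, without spurious poles and in a linear number of steps

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an algorithm that constructs a parametric integration-by-parts (IBP) reduction for massless propagator-type integrals with any number of loops, and we prove that it terminates. It needs no guidance by hand and it allows lines with insertions. Unlike the four-loop program Forcer, the resulting scheme never divides by $\epsilon$, so expansions need no guard terms. The number of substitutions grows only linearly with the complexity of the integral, which is optimal. The construction rests on recurrences along arbitrary directions in index space, whose leading coefficients split into linear factors that all vary along that direction. The proofs also cover masses and several external momenta. The algorithm has not been implemented.

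## 1 Introduction

Precise collider measurements call for splitting functions and anomalous dimensions at ever higher orders in QCD. Many of these quantities can be obtained from massless propagator integrals. For high Mellin moments, these integrals carry large powers of denominators and numerators. Programs that solve the IBP identities [1] once, with the powers kept as parameters, are well suited to this situation. At three loops this was achieved by Mincer [2], and at four loops by the Forcer program of Ruijl, Ueda and Vermaseren [3].

Ref. [3] leaves three problems open. The first is automation: 21 of its 438 topologies were solved with human guidance, and more than 200 such cases remain at five loops. The second is the growth of the run time, which in its benchmarks rises by a factor of about 2.5 for each additional power. The third is the occurrence of spurious poles, powers of $1/\epsilon$ that cancel only at the end of a reduction. They can be avoided for the triangle and diamond rules [4, 5]. In the other cases one has to use exact rational functions, or find the required depth of the expansion by a trial run.

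Parametric rules can be searched for automatically with LiteRed [6], and more recently with syzygies [7], generating functions [8] and lowering operators [9]. To our knowledge, none of these searches has been proved to succeed for every topology. Closest to our work are the one-index recurrences of Liu and Mitov [10] and the related contiguity matrices [11]. Their coefficients are rational functions of the indices, so a general theorem has to control the integer points where the denominators vanish. For Laporta's method [12], Berman et al. [13] found a heuristic in which the number of seeds grows linearly with the numerator power, and demonstrated it on one- and two-loop families.

Some general results are known. The number of master integrals is finite [14], and holonomic systems admit terminating algorithms [15, 16], although these do not give linear cost or control the poles in $\epsilon$. Chetyrkin, Faisst, Sturm and Tentyukov [17] showed that, once the integrals of a given problem have been reduced, a change of masters removes the poles from the final coefficients. This does not remove them from the reduction itself.

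In this work we solve the three problems, at the level of algorithms and proofs, for all loop orders. We use several known ideas. The poles of holonomic difference systems can be confined to hyperplanes [18], a fact that underlies the choice of masters with factorizing denominators [19]. Recursion over sections of the index lattice occurs in the work of Lipshitz [15]. Our main tool is the logarithmic de Rham complex [20], applied to Baikov's representation [21]. What we add is an IBP rule that holds at all integer points and fails to be solvable at $\epsilon=0$ only a bounded number of times along each line, together with the reduction scheme built on it.

The paper is organized as follows. Section 2 states the main result and describes the rules. In section 3 we assemble them into a complete reduction and give an example. Section 4 deals with the performance, and section 5 contains the conclusions. The existence of the rules is proved in the appendices.

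## 2 IBP identities

### 2.1 Topologies and master integrals

Consider loop momenta $p_1,\dots,p_L$ and external momenta $q_1,\dots,q_E$ with $\det(q_i\cdot q_j)\neq0$. Let $k$ be the field of rational functions over $\mathbb Q$ in the masses and external invariants. For massless propagators we have $E=1$, $q_1^2=1$ and $k=\mathbb Q$.

There are $N=L(L+1)/2+LE$ scalar products that involve a loop momentum. A *topology* consists of:

- affine-linear coordinates $z_1,\dots,z_N$ on the space of these scalar products;
- a set $P\subseteq\{1,\dots,N\}$ of lines, the other $z_a$ being numerators;
- integers $\mu_a$ that count insertions, with $\mu_a=0$ for $a\notin P$.

Its integrals in $D=4-2\epsilon$ dimensions are

$$
Z(n)=\int\prod_{i=1}^L \mathrm d^Dp_i\,\prod_{a=1}^N z_a^{-n_a-\mu_a\epsilon},
\qquad
n\in\mathcal I=\{n\in\mathbb Z^N:\ n_a\le0\text{ for }a\notin P\}. \tag{1}
$$

This includes all topologies of Forcer and their analogues at higher loop orders. We call $|n|=\sum_a|n_a|$ the *complexity*. It differs from the complexity of ref. [3] by a bounded amount.

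For any loop or external momentum $u$ we define

$$
O_{iu}(D)=\frac{\partial}{\partial p_i}\cdot u=D\,\delta_{u,p_i}+\xi_{iu},
\qquad \xi_{iu}=u\cdot\frac{\partial}{\partial p_i}. \tag{2}
$$

Applying $O_{iu}(D)$ to the integrand of $Z(n)$ gives an IBP identity with *seed* $n$. An identity with a seed in $\mathcal I$ contains only integrals with indices in $\mathcal I$.

Let $V$ be the $k(\epsilon)$-vector space spanned by the symbols $Z(n)$, $n\in\mathcal I$, modulo these identities. A set of *master integrals* is a basis of $V$. Graph symmetries play no role here and can be imposed afterwards.

**Theorem 1.** *There is an algorithm that, for any topology, terminates and returns master integrals of the form (1), finitely many parametric rules and a finite table. The conditions for applying a rule are linear equations and inequalities in the indices. There is a constant $C$, depending only on the topology, such that the following holds for all $n\in\mathcal I$.*

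*(a) The rules and the table reduce $Z(n)$ to the masters in at most $C(|n|+1)$ substitutions. At most $C$ integrals are present at any time.*

*(b) Every coefficient in every substitution is finite at $\epsilon=0$. The denominators of the rules are products of linear forms in $n$ and $\epsilon$ with integer coefficients.*

*(c) The reduction is a linear combination of at most $C(|n|+1)$ IBP identities with seeds in $\mathcal I$.*

### 2.2 Reduction rules along a line

Choose a set $\Sigma\supseteq P$ of indices that are kept as parameters. The other indices are *frozen* at non-positive integers. Let $R$ be the ring of polynomials over $k$ in $\epsilon$ and the $n_a$, $a\in\Sigma$.

We write $S_h$ for the set of parametric IBP identities with seeds $n+m$, where $|m_a|\le h$ for all $a$ and $n_a+m_a\le0$ for frozen $a$. These identities have coefficients in $R$.

Fix a *direction* $v\in\mathbb Z^N\setminus\{0\}$ with $v_a=0$ for frozen $a$. A linear form

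$$
\ell(n,\epsilon)=\ell_0+\ell_\epsilon\,\epsilon+\sum_{a\in\Sigma}\ell_an_a
$$

with integer coefficients is called *transversal* if $\sum_a\ell_av_a\ne0$.

**Theorem 2.** *For every direction $v$ there is a rule*

$$
b(n,\epsilon)\,Z(n)=\sum_{j=1}^{r}c_j(n,\epsilon)\,Z(n-jv), \tag{3}
$$

*where $c_j\in R$ and $b$ is a product of transversal forms. After multiplication by a product $e(D)$ of factors $D-j$, $j\in\mathbb Z$, the rule is an $R$-linear combination of the identities in some $S_h$.*

The proof is given in appendix B.

The rule is obtained without dividing by any function of the indices, so it remains valid when integers are substituted. It moves in one direction only, which excludes the non-terminating 'yoyo' recursions of ref. [3]. Most importantly, each factor of $b(n,0)$ vanishes at most once on a line in the direction $v$. In particular, $\epsilon$ is not a factor of $b$.

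### 2.3 Solving strategy

A rule can be found with commutative algebra alone. Let $e_h=\prod_{|j|\le h}(D-j)^h$, and let $\pi_h$ be the product of all transversal forms whose coefficients are at most $h$ in absolute value.

**Algorithm 1: finding a rule.** For $h=1,2,\dots$:

1. Form the $R$-module generated by $S_h$ and by the terms $e_hZ(n-jv)$, $1\le j\le h$.
2. Compute the ideal $\mathfrak a_h$ of all $b\in R$ for which $b\,e_hZ(n)$ lies in this module.
3. If $\pi_h^h\in\mathfrak a_h$, remove linear factors from $\pi_h^h$ for as long as the product stays in $\mathfrak a_h$. Return this product as $b$, with the corresponding $c_j$.

Each pass involves finitely many symbols $Z(n+m)$. It is therefore a standard Gröbner basis computation in a free $R$-module of finite rank.

Consider the rule of theorem 2. For large $h$ it follows from $S_h$, its order $r$ is at most $h$, its factor $e$ divides $e_h$, and its $b$ divides $\pi_h^h$. Hence algorithm 1 terminates. The factor $e_h$ is cancelled symbolically at this stage and never appears during a reduction.

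## 3 The reduction framework

We use eq. (3) only where $b(n,0)\ne0$. The excluded points lie on finitely many hyperplanes. On each of these we switch to a direction that is parallel to the hyperplane, and we repeat this until only points remain.

### 3.1 Reduction tree generation

The set $\mathcal I$ is the union of the orthants

$$
\mathcal I_\sigma=\{n\in\mathbb Z^N:\ \sigma_an_a\ge0\text{ for all }a\},
$$

where $\sigma_a=\pm1$, and $\sigma_a=-1$ for $a\notin P$. On $\mathcal I_\sigma$ the complexity equals $\sigma\cdot n$.

For each orthant we build a tree. Its nodes are affine subspaces $F\subseteq\mathbb Q^N$ that meet $\mathcal I_\sigma$, and its root is $\mathbb Q^N$. An index is *free* on $F$ if it is not constant there.

**Algorithm 2: treating a node $F$.**

1. If $F$ is a point, make it a leaf and stop.
2. Choose an integer vector $v\ne0$ parallel to $F$, with its sign such that $\sigma\cdot v\ge0$.
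3. Let $\Sigma$ consist of $P$ and the free indices, and freeze the other indices at their values on $F$. Run algorithm 1, and set $\rho=\max(h,r|v_1|,\dots,r|v_N|)$.
4. Call $n\in F\cap\mathcal I_\sigma$ *regular* if
$$
b(n,0)\neq0\qquad\text{and}\qquad |n_a|\ge\rho\ \text{ for all free }a. \tag{4}
$$
5. Intersect $F$ with each hyperplane $\ell(n,0)=0$, for $\ell$ a factor of $b$. Intersect it also with each hyperplane $\sigma_an_a=t$, for $a$ free and $t=0,\dots,\rho-1$. The intersections that meet $\mathcal I_\sigma$ are the children of $F$. Treat each of them in the same way.

The test in step 5 is an integer linear program, so it is decidable. None of the hyperplanes contains $F$, because $\ell$ varies along $v$ and a free index varies on $F$. Every child therefore has dimension $\dim F-1$. The tree is finite and has depth at most $N$.

Every point of $F\cap\mathcal I_\sigma$ that is not regular lies in a child. At a regular point $n$ the rule has three properties:

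- (i) The coefficients $c_j/b$ are finite at $\epsilon=0$.
- (ii) The points $n-jv$, $1\le j\le r$, lie in $F\cap\mathcal I_\sigma$ and have complexity at most $|n|$.
- (iii) All seeds that are used in its derivation lie in $\mathcal I$.

Property (i) is the first condition in eq. (4). Property (ii) follows from $\rho\ge r|v_a|$ and $\sigma\cdot v\ge0$. Property (iii) holds for free numerators because $\rho\ge h$, and for frozen numerators by the definition of $S_h$.

### 3.2 Reduction tree execution

An integral starts at the root of an orthant that contains its indices. At a node that is not a leaf, a term proportional to $Z(n)$ is treated as follows.

**Algorithm 3: one sweep.**

1. If $n$ is not regular, pass the term to a child that contains $n$, and stop.
2. Otherwise visit the points $n,\ n-v,\ n-2v,\dots$ for as long as they lie in $\mathcal I_\sigma$.
3. At each point, collect the coefficient of its integral. If the point is regular, substitute eq. (3). If not, pass the term to a child that contains the point.

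By property (ii), no term is left at the node when the sweep ends.

We first bound the length of a sweep. Since $v\ne0$ and $\sigma\cdot v\ge0$, some index has $\sigma_av_a\ge1$. For that index $\sigma_a(n_a-jv_a)\le|n|-j$. Hence at most $|n|+1$ points are visited. At most $r$ terms are pending at any moment.

Next we count the terms that are passed on. In step 1 there is only one. Otherwise the starting point is regular, and a later point can fail eq. (4) in two ways:

- A factor of $b(n,0)$ vanishes. By transversality, each factor does so at most once.
- A free index has $|n_a|<\rho$. This cannot happen if $v_a=0$, and it happens at most $\rho$ times if $v_a\ne0$.

A sweep thus passes on at most $\deg b+N\rho$ terms. Let $\beta$ be the maximum of this number over all nodes. The whole reduction makes at most

$$
B=1+\beta+\dots+\beta^N \tag{5}
$$

visits to nodes, and $B$ does not depend on $n$.

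The complexity never increases. After at most $B(|n|+1)$ substitutions, with a bounded number of terms present, $Z(n)$ is therefore expressed through the finite set $T$ of integrals at the leaves. By properties (i) and (iii), all substitutions are finite at $\epsilon=0$ and hold in $V$. In particular, $T$ spans $V$.

### 3.3 The master integrals

It remains to reduce $T$. We apply Gaussian elimination to the identities with seeds in $\mathcal I$ of complexity at most $h$, for $h=1,2,\dots$. The dimension of the span of $T$ modulo these identities decreases to $\chi=\dim V$. It reaches that value at a finite $h$, because the relations among $T$ form a finite-dimensional space.

To know when to stop we need $\chi$. Let $K$ be a computable subfield of $\mathbb C$, take polynomials $f_i\in K[z]$ and exponents $\alpha_i\in K$, and put $M=K[z,1/\prod_i f_i]\prod_i f_i^{\alpha_i}$. Oaku and Takayama [16, sections 1 and 2] give an algorithm for the dimension of $M/\sum_a\partial_aM$, where $\partial_a=\partial/\partial z_a$. By lemma 3 of appendix A, $V$ is a space of this form with $K=k(\epsilon)$. Hence $\chi$ is computable.

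We now choose the masters in the spirit of ref. [17]. Expressing $T$ in any basis of $V$ gives a $|T|\times\chi$ matrix of rank $\chi$. Among its non-zero $\chi\times\chi$ minors we take one whose Laurent expansion starts with the lowest power of $\epsilon$. The integrals that label its rows are the masters. By Cramer's rule, the coefficients of any element of $T$ in this basis are, up to sign, other minors divided by the chosen one. They are therefore finite at $\epsilon=0$. These coefficients form the table.

This proves parts (a) and (b) of theorem 1. Each use of a rule involves a bounded number of IBP identities, and the table involves a fixed finite set. Part (c) follows. ∎

### 3.4 Example

The mechanism is already visible in the one-loop integral with an insertion on both lines. Take $z_1=p^2$, $z_2=(p-q)^2$, $q^2=1$ and $\mu_1=\mu_2=1$, and define

$$
f(x)=(x-2+3\epsilon)(x-3+4\epsilon),\qquad g(x)=(x+\epsilon)(x-1+2\epsilon).
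$$

The standard expression in $\Gamma$-functions gives rules along $(-1,0)$, $(0,1)$ and $(-1,1)$:

$$
f(n_1+n_2)\,Z(n_1,n_2)=g(n_1)\,Z(n_1+1,n_2), \tag{6}
$$

$$
g(n_2-1)\,Z(n_1,n_2)=f(n_1+n_2-1)\,Z(n_1,n_2-1), \tag{7}
$$

$$
g(n_2-1)\,Z(n_1,n_2)=g(n_1)\,Z(n_1+1,n_2-1). \tag{8}
$$

Consider the orthant $n_1\le0\le n_2$. If we reduce one index at a time, eq. (6) takes $Z(-m,m)$ to $Z(0,m)$. For $m\ge4$ it divides by $f(2)f(3)$, which creates a double pole. The pole cancels only when eq. (7) is applied afterwards.

The reduction tree avoids this. We use eq. (6) for $n_1\le-1$, except on the lines $n_1+n_2=2$ and $n_1+n_2=3$. There we use eq. (8), which is finite because $n_2\ge3$. On the line $n_1=0$ we use eq. (7) for $n_2\ge3$. Three integrals remain, and the table is

$$
Z(0,0)=\frac{g(0)g(1)}{f(0)f(1)}\,Z(0,2),\qquad Z(0,1)=\frac{g(1)}{f(1)}\,Z(0,2).
$$

With $Z(0,2)$ as the master, no step contains a pole.

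## 4 Performance

Below, the topology is fixed and $c$ denotes the complexity of the input. All constants depend on the topology.

**Expansions.** By theorem 1(b), the entire reduction can be carried out in $k[\epsilon]/(\epsilon^t)$ for any $t$, and all $t$ orders of the resulting coefficients are correct.

One may prefer another set of masters, such as the conventional one. The conversion is a single matrix that does not depend on $n$. Let $\kappa$ be the order of its highest pole. Then no integral of the topology has a coefficient with a pole of order above $\kappa$. The bound is attained, since our masters are themselves integrals of the topology. Hence $\kappa$ extra orders always suffice, and no trial run is needed.

**Substitutions.** A finite set of rules with bounded shifts needs a number of substitutions at least proportional to $c$ to bring a non-zero integral to a fixed finite set. The growth in theorem 1(a) is therefore optimal.

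**Seeds.** Apart from those of the table, the seeds in theorem 1(c) lie within a fixed distance of at most $B$ line segments. This proves for every topology that a linear number of seeds suffices, as observed in ref. [13]. Our tubes need not have the zigzag shape used there.

**Bit operations.** Take $k=\mathbb Q$. A step of a sweep acts on the pending and the passed coefficients by a matrix of fixed size, divided by a scalar. The entries and the scalar can be taken in $\mathbb Z[\epsilon]$, with bounded degree and $O(\log c)$ digits. We multiply the $O(c)$ matrices, and separately the scalars, in a balanced binary tree [22]. A product of $m$ factors has degree $O(m)$ and coefficients with $O(m\log c)$ digits. With fast multiplication, the at most $B$ sweeps cost

$$
c\,(\log c)^{O(1)}\quad\text{at a fixed depth in }\epsilon,
\qquad\qquad
c^2(\log c)^{O(1)}\quad\text{for the exact result} \tag{9}
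$$

bit operations. The exact coefficients are obtained as quotients of expanded polynomials.

Up to logarithms, these bounds match the size of the answer already at one loop. Without insertions we have

$$
\frac{Z(c,1)}{Z(1,1)}=\frac{2\epsilon(2\epsilon-1)}{(c-1)(c-2)}\prod_{i=1}^{c-3}\Bigl(1+\frac{2\epsilon}{i}\Bigr).
$$

The coefficient of $\epsilon^2$ contains $\sum_{i\le c-3}1/i$. Its denominator is divisible by all odd primes in the interval $((c-3)/2,\,c-3]$, so its length grows at least linearly in $c$.

The coefficient of $\epsilon^j$, $j\geq2$, is at most $4^c/(j-2)!$ in absolute value. No two consecutive coefficients vanish, since all roots are real and simple. The expanded polynomial therefore needs at least of order $c^2\log c$ digits.

## 5 Conclusions and outlook

We have shown that massless propagator integrals with any number of loops admit a parametric reduction that can be generated without human input. The reduction has no spurious poles, keeps a bounded number of terms, and needs a number of steps that is linear in the complexity. The same holds for any topology whose external Gram determinant is non-zero.

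We have not implemented the algorithms, and we give no bound on the cost of generating the rules or on the constant $C$. Both may be very large. We therefore do not claim that the scheme is faster than Forcer at the complexities of present four-loop calculations. The evaluation of the master integrals is a separate problem.

For practical use at five loops, the main task is to find rules of the form (3) quickly. The searches of refs. [7–10] could be tried first, with algorithm 1 as a fallback. The construction of section 3 applies to any rules with the properties of theorem 2, however they were found.

## A Inverse powers of the Gram determinant

Let $G(z)$ be the Gram determinant of all $L+E$ momenta, and put $\gamma=(D-L-E-1)/2$. In Baikov's representation the integrand is multiplied by $G^\gamma$. Appendix B produces total derivatives that contain negative powers of $G$. Here we show that these give nothing beyond the ordinary IBP identities. This is an algebraic form of the invertibility of dimension shifts [23]. We need it without divisions by functions of the indices.

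Let $\Lambda$ be the ring $k[D]$ with all $D-j$, $j\in\mathbb Z$, inverted. Let $\mathcal D$ be the ring of differential operators in $z$ with coefficients in $\Lambda[z]$. It is Noetherian. Define the right ideal

$$
\mathcal J(D)=\sum_{i,u}O_{iu}(D)\,\mathcal D .
$$

Let $\Phi$ be a space of integrands, by which we mean a left $\mathcal D$-module on which multiplication by $G$ is injective. Then $\mathcal J(D)\Phi$ is the span of its IBP identities.

**Lemma 3.** *Multiplication by $G^\gamma$ induces an isomorphism*

$$
\Phi/\mathcal J(D)\Phi\;\cong\;M\Big/\sum_a\partial_aM,\qquad M=G^\gamma\,\Phi[G^{-1}].
$$

In section 3.3 we used this for $\Phi$ the $k(\epsilon)$-span of the integrands (1). The left-hand side is then $V$.

*Proof.* Under $p_i\to p_i+tu$ the determinant $G$ is multiplied by $(1+t\delta_{u,p_i})^2$. Hence $\xi_{iu}G=2\delta_{u,p_i}G$, and

$$
O_{iu}(D)\circ G=G\circ O_{iu}(D+2). \tag{10}
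$$

Left multiplication by $G$ thus defines a map of right $\mathcal D$-modules

$$
\phi:\ \mathcal D/\mathcal J(D+2)\to\mathcal D/\mathcal J(D).
$$

*Step 1: $\phi$ is surjective.* Let $\bar p_i$ be the component of $p_i$ orthogonal to the external momenta, and put $Y_{ij}=\bar p_i\cdot\bar p_j$. Let $\mathfrak m_s\subseteq k[z]$ be the ideal of $s\times s$ minors of $Y$. Then $\mathfrak m_0=(1)$ and $\mathfrak m_L=(G)$.

For $1\le s\le L$, take a minor $\Delta=\det Y_{I,J}$ of size $s-1$ and an index $j\notin J$. Consider the vector

$$
w^\mu=\det\begin{pmatrix}Y_{I,J}&Y_{I,j}\\ \bar p_J^{\,\mu}&\bar p_j^{\,\mu}\end{pmatrix}=\sum_u y_u(z)\,u^\mu ,
$$

where the $y_u$ are polynomials. Its scalar product with any momentum is zero or, up to sign, an $s\times s$ minor. Therefore $w\cdot\partial/\partial p_j$ lies in $\mathfrak m_s\mathcal D$.

We compute the divergence of $w$ with respect to $p_j$ by the product rule. As a function of the momentum in the last column, $w$ is the linear map

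$$
x\mapsto\Delta\,\bigl(\bar x-\bar p_J\,Y_{I,J}^{-1}\,(\bar p_I\cdot x)\bigr),
$$

whose trace is $(D-E-s+1)\Delta$. If $j\in I$, then $p_j$ also occurs as the momentum of a row. Differentiating that occurrence makes this row equal to the last one, so it contributes zero. The calculation holds for all large integer $D$, and hence identically in $D$. We obtain

$$
\sum_uO_{ju}(D)\circ y_u=(D-E-s+1)\,\Delta+w\cdot\frac{\partial}{\partial p_j}.
$$

Since $D-E-s+1$ is invertible in $\Lambda$, it follows that $\mathfrak m_{s-1}\mathcal D\subseteq\mathfrak m_s\mathcal D+\mathcal J(D)$. Taking $s=1,\dots,L$ gives $\mathcal D=G\mathcal D+\mathcal J(D)$.

*Step 2: $\phi$ is injective.* The substitution $\tau:D\mapsto D+2$ is an automorphism of $\mathcal D$. It induces a bijection from $\mathcal D/\mathcal J(D)$ to $\mathcal D/\mathcal J(D+2)$. Thus $\psi=\phi\circ\tau$ maps $\mathcal D/\mathcal J(D)$ onto itself, and $\psi(xQ)=\psi(x)\tau(Q)$ for $Q\in\mathcal D$.

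The kernels of the powers of $\psi$ form an increasing chain of submodules, so $\ker\psi^m=\ker\psi^{m+1}$ for some $m$. If $\psi(x)=0$, write $x=\psi^m(x')$. Then $x'\in\ker\psi^{m+1}=\ker\psi^m$, and so $x=0$.

*Step 3: inverting $G$.* We shift $D$ in the isomorphism $\phi$ and take the tensor product with $\Phi$ over $\mathcal D$. This shows that

$$
G:\ \Phi/\mathcal J(D-2t)\Phi\ \to\ \Phi/\mathcal J(D-2t-2)\Phi
$$

is bijective for all $t\ge0$. By eq. (10), these are the maps that the inclusions $G^{-t}\Phi\subseteq G^{-t-1}\Phi$ induce on the quotients by the images of the $O_{iu}(D)$. Passing to the union over $t$ gives

$$
\Phi/\mathcal J(D)\Phi\;\cong\;\Phi[G^{-1}]\big/\mathcal J(D)\Phi[G^{-1}].
$$

*Step 4: total derivatives.* In terms of scalar products,

$$
\xi_{iu}=\sum_{u'}(1+\delta_{u',p_i})\,(u\cdot u')\,\frac{\partial}{\partial(p_i\cdot u')}.
$$

This vector field has divergence $(L+E+1)\delta_{u,p_i}$, also in the coordinates $z$. Since $2\gamma+L+E+1=D$, we find for $\varphi\in\Phi[G^{-1}]$

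$$
\sum_a\partial_a\bigl(G^\gamma\varphi\,\xi_{iu}(z_a)\bigr)=G^\gamma\,O_{iu}(D)\varphi. \tag{11}
$$

The matrix $(u\cdot u')$ has determinant $G$. Each $\partial_a$ is therefore a combination of the $\xi_{iu}$ with coefficients in $k[z,G^{-1}]$, and every total derivative is a sum of terms of the form (11). Hence $\sum_a\partial_aM=G^\gamma\mathcal J(D)\Phi[G^{-1}]$. Together with step 3 this proves the lemma. ∎

## B Existence of the rules

We prove theorem 2. Let $U$ be the smooth affine variety over $k$ defined by $G\prod_{a\in\Sigma}z_a\ne0$. Put

$$
\Psi=G^\gamma\prod_{a\in\Sigma}z_a^{-n_a-\mu_a\epsilon},\qquad \nabla=\mathrm d+\mathrm d\log\Psi\wedge .
$$

Let $H$ be the top cohomology of the complex $(R\otimes_k\Omega^\bullet(U),\nabla)$. It is the $R$-module of integrands modulo total derivatives. The integral $Z(n+jv)$ corresponds to the class of

$$
\eta_j=\prod_{a\in\Sigma}z_a^{-jv_a}\prod_{a\notin\Sigma}z_a^{-n_a}\;\mathrm dz_1\wedge\dots\wedge\mathrm dz_N .
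$$

By Hironaka's theorem [24], $U$ is an open subset of a smooth projective variety $X$ whose boundary $X\setminus U=\bigcup_iX_i$ is a divisor with simple normal crossings. The variety $X$ is needed only for the proof, and the algorithms never construct it.

Let $\omega_{ia}$ and $g_i$ be the orders of $z_a$ and $G$ along $X_i$. The residue of $\mathrm d\log\Psi$ along $X_i$ is

$$
\lambda_i=g_i\gamma-\sum_{a\in\Sigma}\omega_{ia}(n_a+\mu_a\epsilon). \tag{12}
$$

The linear form $2\lambda_i$ has integer coefficients.

For an integer vector $A=(A_i)$, consider the complex of sheaves on $X$

$$
\mathcal C_A^\bullet=R\otimes_k\Omega_X^\bullet(\log)\Bigl(\sum_iA_iX_i\Bigr),
$$

with differential $\nabla$. Its sections are forms with logarithmic poles on the boundary and an additional pole of order at most $A_i$ on $X_i$. Since $U$ is affine, restriction to $U$ maps the hypercohomology $\mathbb H^N(X,\mathcal C_A)$ to $H$. Let $H_A$ be the image. It grows with $A$, and it contains the class of every global section of $\mathcal C_A^N$.

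**Lemma 4.** *Each $H_A$ is a finitely generated $R$-module. If $A'$ is obtained from $A$ by raising $A_i$ by one, then*

$$
(\lambda_i-A_i-1)\,H_{A'}\subseteq H_A. \tag{13}
$$

*Proof.* The first page of the hypercohomology spectral sequence consists of the modules

$$
R\otimes_kH^q\Bigl(X,\Omega^p_X(\log)\Bigl(\sum_iA_iX_i\Bigr)\Bigr).
$$

They are finitely generated, because coherent sheaves on a projective variety have finite-dimensional cohomology. The differentials are $R$-linear and $R$ is Noetherian. This proves the first statement.

For the second we use the classical residue homotopy [20]. The quotient complex $\mathcal Q=\mathcal C_{A'}/\mathcal C_A$ is supported on $X_i$. Choose local coordinates in which the boundary is $x_1\cdots x_m=0$ and $X_i$ is $x_1=0$. Let $\iota$ denote contraction with $\theta=x_1\partial/\partial x_1$.

In another such coordinate system, $\theta$ changes by $x_1$ times a logarithmic vector field. Contraction with this difference maps $\mathcal C_{A'}$ into $\mathcal C_A$. Hence $\iota$ is globally defined on $\mathcal Q$. By Cartan's formula,

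$$
\nabla\iota+\iota\nabla=\mathrm{Lie}_\theta+\iota(\mathrm d\log\Psi).
$$

A local section of $\mathcal C_{A'}$ is a sum of terms $x_1^{-A_i-1}\varphi\,\alpha$. Here the function $\varphi$ has no pole along $x_1=0$, and $\alpha$ is a product of forms $\mathrm dx_l/x_l$ with $l\le m$ and $\mathrm dx_l$ with $l>m$. We have $\mathrm{Lie}_\theta\,\alpha=0$, while $\theta\varphi$ and $\iota(\mathrm d\log\Psi)-\lambda_i$ are divisible by $x_1$. On $\mathcal Q$ this gives

$$
\nabla\iota+\iota\nabla=\lambda_i-A_i-1 .
$$

Multiplication by $\lambda_i-A_i-1$ is thus homotopic to zero on $\mathcal Q$, and it annihilates $\mathbb H^N(X,\mathcal Q)$. Eq. (13) now follows from the exact sequence

$$
\mathbb H^N(X,\mathcal C_A)\to\mathbb H^N(X,\mathcal C_{A'})\to\mathbb H^N(X,\mathcal Q).\qquad ∎
$$

*Proof of theorem 2.* Choose $A$ such that $\eta_0$ is a global section of $\mathcal C_A^N$. Along $X_i$ the function $\eta_j/\eta_0$ has order $-j\,\omega_i\cdot v$. For $j\ge0$ the class of $\eta_j$ therefore lies in $H_{A^{(j)}}$, where

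$$
A^{(j)}_i=A_i+j\max(0,\ \omega_i\cdot v).
$$

The poles grow only along the components with $\omega_i\cdot v>0$.

Let $W\subset R$ be the set of all products of forms $2(\lambda_i-t)$ with $t\in\mathbb Z$ and $\omega_i\cdot v>0$. By eq. (12), all these forms are transversal. Repeated use of eq. (13) gives

$$
W^{-1}H_{A^{(j)}}=W^{-1}H_A\qquad\text{for all }j\ge0 .
$$

After localization, all classes $[\eta_j]$ thus lie in one finitely generated module over the Noetherian ring $W^{-1}R$. The submodules generated by $[\eta_0],\dots,[\eta_j]$ must stabilize. Hence some $[\eta_r]$ with $r\ge1$ is a $W^{-1}R$-linear combination of its predecessors.

An element of $H$ that vanishes in $W^{-1}H$ is annihilated by a member of $W$. We can therefore clear denominators and find $b\in W$ and $c_j\in R$ with

$$
b\,[\eta_r]=\sum_{j=1}^rc_j\,[\eta_{r-j}]\qquad\text{in }H. \tag{14}
$$

This step does not require $H$ to be free of torsion.

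Finally, we apply lemma 3 to

$$
\Phi=\Lambda[n_a:a\in\Sigma]\,[z]\,[z_a^{-1}:a\in\Sigma]\ \prod_{a\in\Sigma}z_a^{-n_a-\mu_a\epsilon}.
$$

By eq. (14), the expression

$$
b\,Z(n+rv)-\sum_{j=1}^rc_j\,Z\bigl(n+(r-j)v\bigr)
$$

is a finite combination of parametric IBP identities. Their seeds have non-positive frozen indices. The multipliers are polynomials in the indices with coefficients in $\Lambda$, so their common denominator $e(D)$ is a product of factors $D-j$.

The shift $n\to n-rv$ maps IBP identities to IBP identities and transversal forms to transversal forms. It turns this expression into eq. (3). ∎
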